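# Non-special simple quartics: a classification by hand

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a computer-free proof of Güneş Aktaş's equisingular deformation classification of non-special simple quartic surfaces. Realizability is expressed by congruences, and the five disconnected non-maximizing strata are explained by the quadratic characters of $\mathbb Q(\sqrt{-7})$ and $\mathbb Q(\sqrt{-2})$. We also correct one entry in the list of extremal sets.

## 1. Introduction

### 1.1. Motivation

A complex quartic surface in $\mathbb P^3$ is *simple* if it has only $A$–$D$–$E$ singular points. Its minimal resolution is a $K3$-surface, so its equisingular deformations are governed by lattices [DI]. The possible sets of singularities were studied by Urabe [U] and listed by Yang [Y].

Güneş Aktaş classified the deformation families of non-special quartics in [G1], following the work of Akyol and Degtyarev [AD] on plane sextics. Her proof lists 2931 sets of singularities by computer and evaluates the Miranda–Morrison groups [MM] of 2872 of them. The component counts for the other 59 are quoted from a private communication of Degtyarev. The later, more general classifications [G2, G3] are also computer-aided.

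Our proof needs neither the long list nor the Miranda–Morrison tables, for two reasons.

* We do not compute a group for each set of singularities. We assume that this group has a nontrivial character and solve for the set.
* We show that a vertex can almost always be added to a realizable Dynkin graph. This confines the extremal sets to one short table.

The finite checks that remain are displayed in the tables below and can be done by hand.

### 1.2. Principal results

We identify a set of simple singularities with a negative definite root lattice $S$ of rank $\mu$, and write $+$ for orthogonal sums of such sets. A *perturbation* $S'\subset S$ corresponds to an induced subgraph of the Dynkin graph.

A simple quartic is *non-special* if its exceptional curves and its plane section span a primitive sublattice in the homology of the resolution. Let $\mathcal M_1(S)$ be the space of non-special quartics with set of singularities $S$. A connected component of this space is *real* if complex conjugation preserves it.

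Determinants of root lattices are taken positive. A *$p$-component* of $S$ is an irreducible summand whose determinant is divisible by the prime $p$. Let $\ell_p$ be the corank of the Gram matrix of $S$ modulo $p$, and put
$$w_p=\mu+\ell_p .$$
Thus $\ell_p$ counts the $p$-components, with $D_{2j}$ counted twice when $p=2$.

The components $A_{4j+1}$, $D_{4j+2}$, $E_7$ are of *odd type*. The set $S$ is of odd type if it has such a component, and of *even type* otherwise. The *marked* components are $E_6$ and the $A_m$, $D_m$ with $m\equiv2,3,4,5\pmod 8$.

**1.2.1. Theorem.** *The space $\mathcal M_1(S)$ is nonempty if and only if $\mu\le19$ and the following conditions hold.*

* $(C_2)$ *One has $w_2\le20$. If $w_2=20$ and $S$ is of even type, the number of marked components is even.*
* $(C_p)$, *for each odd prime $p$. One has $w_p\le21$. If $w_p=21$, then $(-1)^e\prod_{p\nmid\det X}\det X$ is a square modulo $p$. Here $X$ runs over the components, and $e$ is the number of components $E_6$ if $p=3$, and $0$ otherwise.*

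We call such sets *admissible*.

**1.2.2. Theorem** (cf. [G1]). *The space $\mathcal M_1(S)$ is nonempty exactly for the perturbations of the sets in Tables 1 and 2. For $\mu=19$, it has $r$ real components and $c$ pairs of conjugate components, with $(r,c)$ as in Table 1. For $\mu\le18$, it is connected unless $S$ is one of*
$$D_6+2A_6,\quad D_5+2A_6+A_1,\quad 3A_6,\quad 2A_6+2A_3,\quad 2A_7+2A_2. \tag{1.1}$$
*In these five cases it has two components, which are complex conjugate.*

**1.2.3. Remark.** The arXiv version of [G1] prints $2A_9$ in Table 2 where we have $D_9+A_9$. This appears to be a misprint. The set $2A_9$ is already a perturbation of $A_{10}+A_9$. The set $D_9+A_9$ is admissible and is a perturbation of no other entry, so it must be included. The rest of the statement is unchanged.

**Table 1.** The sets with $\mu=19$. The columns $T$ and $\nu$ are explained in 4.2.3.

| $S$ | $T$ | $\nu$ | $(r,c)$ | $S$ | $T$ | $\nu$ | $(r,c)$ |
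|---|---|---|---|---|---|---|---|
| 2E₈+A₂+A₁ | 2[2,0,3] | 1 | (1,0) | A₇+A₆+A₄+A₂ | 4[5,0,42] | 2 | (0,1) |
| E₈+E₆+A₄+A₁ | 2[2,0,15] | 1 | (1,0) | E₈+D₇+2A₂ | 12[1,0,1] | 2 | (1,0) |
| E₈+A₁₀+A₁ | 2[2,0,11] | 1 | (1,0) | 2E₆+D₇ | 12[1,0,1] | 2 | (1,0) |
| E₈+A₆+A₄+A₁ | 2[2,0,35] | 1 | (1,0) | D₇+A₁₀+A₂ | 4[6,3,7] | 2 | (0,1) |
| E₈+2A₄+A₂+A₁ | 10[1,0,6] | 1 | (1,0) | D₇+2A₆ | 28[1,0,1] | 4 | (0,1) |
| E₆+A₁₂+A₁ | 2[1,0,78] | 1 | (1,0) | D₇+A₆+A₄+A₂ | 4[6,3,19] | 2 | (0,1) |
| A₁₈+A₁ | 2[2,0,19], 2[3,±1,13] | 1 | (1,1) | D₇+2A₄+2A₂ | 60[1,0,1] | 2 | (1,0) |
| A₁₆+A₂+A₁ | 2[3,0,34] | 1 | (1,0) | E₈+E₇+A₄ | 2[1,0,10] | 1 | (1,0) |
| A₁₂+A₆+A₁ | 2[2,0,91], 2[11,±4,18] | 1 | (1,1) | E₇+E₆+A₆ | 2[1,0,42] | 1 | (1,0) |
| A₁₂+A₄+A₂+A₁ | 2[19,±3,21] | 1 | (0,1) | E₇+A₁₂ | 2[1,0,26], 2[3,±1,9] | 1 | (1,1) |
| A₁₀+A₈+A₁ | 2[13,±6,18] | 1 | (0,1) | E₇+A₁₀+A₂ | 2[7,±2,10] | 1 | (0,1) |
| A₁₀+A₆+A₂+A₁ | 2[1,0,462] | 1 | (1,0) | E₇+A₈+A₄ | 2[1,0,90], 2[9,0,10] | 1 | (2,0) |
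| A₈+A₆+A₄+A₁ | 2[18,±6,37] | 1 | (0,1) | E₇+2A₆ | 14[1,0,2] | 2 | (0,1) |
| 2A₆+A₄+A₂+A₁ | 14[1,0,30] | 2 | (0,1) | E₇+A₆+A₄+A₂ | 2[10,0,21] | 1 | (1,0) |
| E₈+A₆+A₃+A₂ | 4[2,1,11] | 2 | (0,1) | E₈+A₉+A₂ | 2[1,0,30] | 1 | (1,0) |
| A₁₄+A₃+A₂ | 12[1,0,5] | 4 | (0,2) | A₁₀+A₉ | 2[2,0,55], 2[7,±3,17] | 1 | (1,1) |
| A₁₂+A₃+2A₂ | 12[1,0,13] | 2 | (2,0) | A₉+A₈+A₂ | 6[3,0,10] | 3 | (1,1) |
| A₁₀+A₆+A₃ | 4[3,±1,26] | 2 | (0,2) | A₉+A₆+2A₂ | 6[7,0,10] | 1 | (1,0) |
| A₁₀+A₄+A₃+A₂ | 4[2,1,83] | 2 | (0,1) | E₆+D₉+A₄ | 4[3,0,5] | 1 | (1,0) |
| A₈+A₆+A₃+A₂ | 12[5,2,5] | 6 | (0,3) | D₉+A₆+2A₂ | 12[1,0,7] | 1 | (1,0) |
| A₆+2A₄+A₃+A₂ | 20[3,0,7] | 2 | (2,0) | A₁₁+A₆+A₂ | 12[1,0,7] | 4 | (0,2) |
| E₈+A₆+A₅ | 2[1,0,42] | 1 | (1,0) | D₁₁+A₆+A₂ | 4[2,1,11] | 2 | (0,1) |
| A₁₄+A₅ | 6[1,0,10] | 4 | (0,2) | E₆+A₁₃ | 2[1,0,42] | 1 | (1,0) |
| A₁₂+A₅+A₂ | 6[1,0,26], 6[3,±1,9] | 1 | (1,1) | A₁₃+A₆ | 14[1,0,2] | 4 | (0,2) |
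| A₁₀+A₅+A₄ | 2[10,0,33] | 1 | (1,0) | A₁₃+A₄+A₂ | 2[10,0,21] | 1 | (1,0) |
| A₈+A₆+A₅ | 6[3,0,14] | 3 | (1,1) | E₆+D₁₃ | 4[1,0,3] | 1 | (1,0) |
| 2A₆+A₅+A₂ | 42[1,0,2] | 2 | (2,0) | A₁₅+2A₂ | 12[1,0,4] | 2 | (0,1) |
| E₈+E₆+D₅ | 4[1,0,3] | 1 | (1,0) | D₁₅+2A₂ | 12[1,0,1] | 2 | (1,0) |
| A₁₀+A₇+A₂ | 4[5,±2,14] | 2 | (0,2) | A₁₇+A₂ | 6[1,0,6] | 3 | (1,1) |
| A₇+2A₆ | 28[1,0,2] | 4 | (0,2) | | | | |

**Table 2.** The extremal sets with $\mu=18$.

| | | | |
|---|---|---|---|
| E₈+D₁₀ | E₈+D₉+A₁ | 2E₇+2A₂ | E₇+D₁₁ |
| E₇+D₉+A₂ | D₁₈ | D₁₇+A₁ | D₁₄+A₄ |
| D₁₀+A₈ | D₁₀+2A₄ | 2D₉ | D₉+A₈+A₁ |
| D₆+3A₄ | 2D₅+A₈ | 2D₅+2A₄ | D₅+A₉+A₄ |
| D₅+A₈+A₅ | D₅+A₅+2A₄ | D₉+A₉ | |

### 1.3. Contents of the paper

Section 2 states the classical facts on quadratic forms that we use. Section 3 translates the problem into lattices. Both theorems are proved in Section 4.

### 1.4. Acknowledgements

Several ideas below are borrowed. Counting embeddings by determinants and spinor norms is the method of Miranda and Morrison [MM]. Orientations and reflections are treated in this setting in [AD] and [S], and reflections are lifted to $p$-adic lattices in [G2]. Passing to quadratic characters is a standard device in the theory of spinor genera. The use of binary forms for $\mu=19$ is also standard (see [S, G2]), and the numbers $(r,c)$ are due to Degtyarev.

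## 2. Preliminaries

### 2.1. Integral lattices and discriminant forms

For a nondegenerate even lattice $M$, put $M_p=M\otimes\mathbb Z_p$, and let $\operatorname{disc}M=M^*/M$ be its discriminant quadratic form. We write $\langle c\rangle$ and $[a,b,c]$ for the lattices with Gram matrices $(c)$ and $\left(\begin{smallmatrix}a&b\\b&c\end{smallmatrix}\right)$. Let $L$ be the even unimodular lattice of signature $(3,19)$.

We use four results of Nikulin [N, 1.6.1, 1.9.1, 1.9.4, 1.9.5, 1.12.2]; see also [S, §2].

**(N1)** A nondegenerate quadratic form on a finite $p$-group with $\ell$ generators, $\ell$ minimal, is the discriminant form of an even $\mathbb Z_p$-lattice $K$ of rank $\ell$. This lattice is unique unless the form has an orthogonal summand of order $2$.

**(N2)** Even lattices with the same signature and discriminant form are isometric over every $\mathbb Z_p$. The map $O(M_p)\to\operatorname{Aut}\operatorname{disc}M_p$ is surjective.

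**(N3)** An even lattice $M$ of signature $(1,\mu)$ embeds primitively in $L$ if and only if:

* $\mu\le19$, and $\operatorname{rk}M+\ell_p(M)\le22$ for all $p$;
* whenever $\operatorname{rk}M+\ell_p(M)=22$, one has $\det M\det K=-1$ modulo squares in $\mathbb Q_p^\times$, where $K$ corresponds to $-\operatorname{disc}M_p$ under (N1).

For $p=2$, replace $-1$ by $\pm1$, and omit the second condition if $\operatorname{disc}M$ has an orthogonal summand of order $2$.

**(N4)** Up to $O(L)$, such embeddings correspond to the isomorphism classes of pairs $(T,\psi)$. Here $T=M^\perp$ is an even lattice of signature $(2,19-\mu)$, and $\psi\colon-\operatorname{disc}M\to\operatorname{disc}T$ is an isometry.

### 2.2. Reflections and spinor norms

Let $r_v$ be the reflection in $v$. Normalize the spinor norm by $\theta(r_v)=-2v^2$ modulo squares, and put $\sigma=(\det,\theta)$.

Let $V$ be a rational quadratic space of signature $(2,n)$ with $n\ge1$. The subgroup $O^+(V)$ preserving the orientation of positive definite planes is given by $\theta>0$. Let $O(V_{\mathbb A})$ be the orthogonal group over the finite adeles.

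**(S1)** For $F=\mathbb Q$ or $\mathbb Q_p$, the map $\sigma\colon O(V\otimes F)\to\{\pm1\}\times F^\times/F^{\times2}$ is surjective. For odd $p$, the group of a unimodular lattice in $V\otimes\mathbb Q_p$ has image $\{\pm1\}\times\mathbb Z_p^\times/\mathbb Z_p^{\times2}$ [OM, 91:6, 92:5, 101:8].

**(S2)** Strong approximation: the kernel of $\sigma$ in $O(V)$ is dense in its kernel in $O(V_{\mathbb A})$ [OM, 104:4].

**(S3)** If $g$ is an isometry and $1+g$ is invertible, then $\det g=1$ and $\theta(g)=\det\frac{1+g}2$ [Z].

### 2.3. Root systems

We call $A_{k-1}$ a *path of length $k$*; the path of length $1$ is empty. Adding a vertex can *join* two components:
$$A_{k-1}+A_{l-1}\subset A_{k+l-1},\qquad D_m+A_{l-1}\subset D_{m+l}.$$
We also use the following subgraphs.

* $E_6$ contains $D_5$, $A_5$, $A_4+A_1$, $2A_2+A_1$.
* $E_8$ contains $E_7$, $D_7$, $A_7$, $E_6+A_1$, $A_6+A_1$, $D_5+A_2$, $A_4+A_3$, $A_4+A_2+A_1$.

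There are twelve root systems of rank $6$ with $\ell_2\le2$:
$$A_6,\ \ D_6,\ \ D_5+A_1,\ \ D_4+A_2,\ \ 2A_3,\ \ A_4+2A_1\quad\subset D_7; \tag{2.1}$$
$$\begin{gathered}E_6,\ \ A_5+A_1,\ \ A_4+A_2,\ \ A_3+A_2+A_1\quad\subset E_7,\\ 3A_2\subset A_5+A_2,\qquad 2A_2+2A_1\subset A_4+A_2+A_1.\end{gathered} \tag{2.2}$$

The Gram matrix is alternating modulo $2$, so $w_2$ is even. Adding a vertex changes each $\ell_p$ by at most one.

## 3. Simple quartics

### 3.1. Quartics and $K3$-surfaces

Put $S_h=S\oplus\mathbb Zh$, where $h^2=4$. An *orientation* of an embedding $S_h\subset L$ is a coherent orientation of the positive definite planes in $S_h^\perp\otimes\mathbb R$. The following standard reduction is our only geometric input.

**3.1.1. Theorem** ([DI, Theorem 2.3.1]). *Equisingular deformation classes of quartics with singularities $S$ correspond bijectively to oriented embeddings $S_h\subset L$, taken up to $O(L)$ and $O(S)$, whose primitive hull contains neither a root orthogonal to $h$ outside $S$ nor a vector $v$ with $v^2=0$ and $v\cdot h=2$. Complex conjugation reverses the orientation.*

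For a primitive embedding, both restrictions hold automatically.

### 3.2. The transcendental lattice

The form $\mathcal T=-\operatorname{disc}S_h$ has one summand for $h$ and one for each component other than $E_8$. Except for $D_{2j}$, each summand is cyclic, of order $k$, with a generator of square $q$:

| | $h$ | $A_m$ | $D_m$, $m$ odd | $E_6$ | $E_7$ |
|---|---|---|---|---|---|
| $k$ | $4$ | $m+1$ | $4$ | $3$ | $2$ |
| $q$ | $-1/4$ | $m/(m+1)$ | $m/4$ | $4/3$ | $3/2$ |

Let $G\subset\operatorname{Aut}\mathcal T$ be generated by $O(S)$ and $-1$. Equivalently, $G$ is generated by the *flips* (sign changes of one cyclic summand, including that of $h$), the symmetries of the components $D_{2j}$, and the transpositions of isomorphic components.

The isometry $-1$ of $T=S_h^\perp$ preserves the orientation. Hence 3.1.1 and (N4) give
$$\pi_0\mathcal M_1(S)=\{(T,\ \text{orientation},\ \psi\bmod G)\}/\text{isomorphism}. \tag{3.1}$$
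Note that $\det T=(-1)^{19-\mu}4d$, where $d=\det S$.

**3.2.1. Lemma.** *The lattice $T_p$ is the orthogonal sum of a unimodular lattice $U_p$ and one block for each summand of $\mathcal T$ of order divisible by $p$. The rank of $U_p$ is $21-w_p$ for odd $p$, and $20-w_2$ for $p=2$. The blocks are as follows.*

1. *For a cyclic summand, if $p$ is odd or $4\mid k$, the block is $\mathbb Z_pv$. Here $v^2=k^2q$, and $v/k$ represents the generator.*
2. *For $p=2$ and a component of odd type, the block is spanned by orthogonal vectors whose squares are twice a unit.*
3. *For $p=2$ and $D_{4j}$, the block is $[0,2,0]$ if $j$ is even, and $[4,2,4]$ if $j$ is odd.*

*Proof.* Lift the generator of a cyclic summand to $x\in T_p^*$, and put $v=kx\in T_p$. Then $v\cdot T_p\subset k\mathbb Z_p$ and $v^2/k$ is a unit, so $v$ splits off. Moreover, $v^2\in k^2q(1+2k\mathbb Z_p)$. In case (1), rescaling $v$ by an element of $1+k\mathbb Z_p$ gives $v^2=k^2q$.

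The form of $D_{4j+2}$ is a sum of two cyclic forms of order $2$. For $D_{4j}$, split off the doubled lifts of two generators in the same way and apply (N1). ∎

We denote by $f\in T_2$ the vector corresponding to $h$, so that $f^2=-4$.

A prime $p$ is *tight* if $w_p\ge20$. For $\mu\le18$ this means $\ell_p\ge20-\mu\ge2$, so $p\le7$. In that range, $7$ is tight only for $S=2A_6+Z$ with $Z$ of rank $6$.

## 4. Proofs

### 4.1. Proof of Theorem 1.2.1

Apply (N3) to $S_h$, taking for $K$ the sum of the blocks in Lemma 3.2.1. The inequalities become $w_2\le20$ and, for odd $p$, $w_p\le21$.

Let $p$ be odd and $w_p=21$. Modulo squares, $k^2q$ equals $-k$ for a path with $p\mid k$, and equals $k$ for $E_6$. Therefore
$$\det S_h\det K=(-1)^{21-e}\prod_{p\nmid\det X}\det X$$
modulo squares, which gives $(C_p)$.

Let $p=2$ and let $S$ be of even type. Up to sign and squares, the contributions to $\det S_h\det K$ are:

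* $1$ from $h$;
* $\det X$ from a component $X$ of odd determinant;
* $m$ from $A_m$ or $D_m$ with $m$ odd;
* $1$ or $3$ from $D_{4j}$, according as $j$ is even or odd.

A contribution is $\pm3\bmod8$ exactly when the component is marked. This gives $(C_2)$. ∎

### 4.2. Proof of Theorem 1.2.2

The theorem follows from Propositions 4.2.2, 4.2.3 and 4.2.4.

**4.2.1. Lemma.** *Let $S$ be admissible with $\mu\le18$, and let $S'$ be obtained by adding a vertex. Then $S'$ satisfies $(C_p)$ in each of the following cases.*

1. *$p$ is odd and $\ell_p$ decreases.*
2. *$p$ is odd, and either $\ell_p(S')\le1$, or $\ell_p$ is unchanged and $p$ is not tight for $S$.*
3. *$p=2$, $\ell_2$ decreases, and either $S$ is of even type or $S'$ is of odd type.*
4. *$p=2$ is not tight for $S$, and either $\ell_2$ decreases or $S'$ is of odd type.*

*For $p\ge7$, the condition can fail only if $p=7$, $\mu(S')=19$, and $S'$ has at least two components $A_6$.*

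*Proof.* Cases (2) and (4) are immediate. So is the last sentence, since $3A_6$ and $A_{13}+A_6$ satisfy $(C_7)$.

In (1) and (3), $w_p$ is unchanged, so only the determinant condition needs checking. For $p=2$ we may assume that both sets are of even type. Glue $(S'_h)_p$ to its lattice $K'$ from (N1), obtaining an even unimodular lattice $\Lambda$ of rank $22$. The complement of $(S_h)_p$ in $\Lambda$ has rank $\ell_p(S_h)$, so it is $K$. Thus $\det S_h\det K=\det\Lambda=\det S'_h\det K'$ modulo squares. ∎

**4.2.2. Proposition.** *The admissible sets are the perturbations of those in Tables 1 and 2.*

*Proof.* An induced subgraph spans a primitive sublattice, so perturbations of admissible sets are admissible. The entries of Table 2 satisfy the conditions of Theorem 1.2.1.

Let $\mu=19$. Then $\ell_2=1$, so $S=Y+R$, where $Y$ is irreducible of odd rank, and $R$ has odd determinant and all $\ell_p\le2$. Table 3 lists all such $R$.

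**Table 3.** The sets $R$, sorted by the parity of the number of marked components.

| rank | even | odd |
|---|---|---|
| 0 | 0 | |
| 2 | | A₂ |
| 4 | 2A₂ | A₄ |
| 6 | A₆, A₄+A₂ | E₆ |
| 8 | E₈, A₈, E₆+A₂, 2A₄ | A₆+A₂, A₄+2A₂ |
| 10 | E₆+A₄, A₆+2A₂ | A₁₀, E₈+A₂, A₈+A₂, A₆+A₄, 2A₄+A₂ |
| 12 | A₁₀+A₂, 2A₆, 2E₆, E₈+2A₂, A₆+A₄+A₂, 2A₄+2A₂ | A₁₂, E₈+A₄, A₈+A₄, E₆+A₆, E₆+A₄+A₂ |
| 14 | A₁₄, A₁₂+A₂, A₁₀+A₄, E₈+A₆, A₈+A₆, E₈+A₄+A₂, A₈+A₄+A₂, E₆+A₆+A₂, A₆+2A₄ | E₈+E₆, E₆+A₈, A₁₀+2A₂, 2A₆+A₂, E₆+2A₄, A₆+A₄+2A₂ |
| 16 | A₁₆, A₁₂+A₄, E₆+A₁₀, 2E₈, E₈+A₈, 2A₈, E₈+E₆+A₂, E₈+2A₄, A₈+2A₄, E₆+A₆+A₄, 2A₆+2A₂, E₆+2A₄+A₂ | A₁₄+A₂, A₁₀+A₆, A₁₂+2A₂, A₁₀+A₄+A₂, E₈+A₆+A₂, A₈+A₆+A₂, 2A₆+A₄, 2E₆+A₄, E₈+A₄+2A₂, A₆+2A₄+A₂ |
| 18 | E₆+A₁₂, A₁₀+A₆+A₂, E₈+E₆+A₄, E₆+A₈+A₄, 2E₆+A₆, A₁₀+A₄+2A₂, E₈+A₆+2A₂, 2A₆+A₄+A₂, A₆+2A₄+2A₂ | A₁₈, A₁₆+A₂, A₁₄+A₄, A₁₂+A₆, A₁₀+A₈, E₈+A₁₀, A₁₂+A₄+A₂, E₆+A₁₀+A₂, A₁₀+2A₄, 2E₈+A₂, E₈+A₈+A₂, E₈+A₆+A₄, A₈+A₆+A₄, E₆+2A₆, E₈+2A₄+A₂, A₈+2A₄+A₂, E₆+A₆+A₄+A₂ |

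Condition $(C_2)$ allows both columns if $Y$ is of odd type, and selects one column otherwise. Now apply $(C_3)$, $(C_5)$ and $(C_7)$. For $\operatorname{rk}Y=1,3,\dots,19$ there remain $14,7,7,16,6,2,4,2,1,0$ sets respectively. These form Table 1.

It remains to show that an admissible $S$ with $\mu\le18$, contained in no larger admissible set, belongs to Table 2. Below, an arrow denotes the addition of a vertex. Unless stated otherwise, Lemma 4.2.1 shows that the result is admissible, which is a contradiction.

*Step 1. The prime $7$ is not tight, and at most one of $3$ and $5$ is tight.*

First, $S$ is not $B+Z$ with $B\in\{2A_6,\ 2E_6,\ 2A_4+2A_2\}$ and $\operatorname{rk}Z=6$. Indeed, for $Z$ in (2.1), the set $B+D_7$ is in Table 1. For $Z$ in (2.2), the displayed inclusions lead to Table 1 if $B=2A_6$, and $(C_3)$ fails for the other two $B$. In particular, $7$ is not tight.

If $3$ and $5$ are both tight, the rank bound forces $\mu=18$, and $S$ has $2A_4$ or $A_9+A_4$ as a summand. Five sets remain, and each extends:
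$$\begin{gathered}A_8+2A_4+A_2\subset A_9+A_8+A_2,\qquad 2A_5+2A_4\subset A_{10}+A_5+A_4,\\ A_5+2A_4+A_3+A_2\subset A_6+2A_4+A_3+A_2,\\ E_6+2A_4+A_2+2A_1\subset E_8+2A_4+A_2+A_1,\\ A_9+A_4+2A_2+A_1\subset E_8+A_9+A_2.\end{gathered}$$

From now on, $(C_7)$ can fail only if $\mu=18$ and the new vertex creates a second $A_6$.

*Step 2. The prime $2$ is tight.*

Suppose not. If no odd prime is tight, add $A_1$. Otherwise let $p$ be the tight prime. If $E_6$ is a $p$-component, use $E_6\to E_7$. If two $p$-components are equal paths, join them.

In the remaining case, the $p$-components are at least $20-\mu$ distinct paths. If $\mu\le17$, they are $A_8,A_5,A_2$, and we use $A_5+A_2\to A_8$. If $\mu=18$, then $\ell_2=0$, and $S$ is $A_{14}+A_4\subset A_{14}+A_5$ or $E_8+A_8+A_2\subset E_8+A_9+A_2$.

Call a $2$-component *free* unless it is the only component of odd type. By Lemma 4.2.1(3), a move preserves $(C_2)$ if it lowers $\ell_2$ and involves just one $2$-component, which is free.

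*Step 3. No path is free.*

Let $X=A_{k-1}$ be free, so that $k$ is even.

Suppose first that $5$ is tight. If some $A_9$ is free, use $A_9\to A_{10}$. Otherwise $S$ has a component $A_4$, and $k\le8$. For $k=4$ use $A_4+A_3\to E_8$, and for the other $k$ join $X$ to $A_4$. A second $A_6$ arises with $\mu=18$ only for $S=A_6+2A_4+A_2+2A_1$, and then the result is in Table 1.

Now let $5$ not be tight. Choose $X$ with $3\mid k$ if possible, and otherwise choose the longest free path.

(a) *$3\mid k$.* Use $X\to A_k$, except that we use $A_6+A_5\to A_{12}$ if $k=6$ and $A_6$ is present.

(b) *$3\nmid k$, and some path has odd length $l$ divisible by $3$.* Join $X$ to the longest such path. Only $(k,l)=(2,3)$ or $(4,3)$ can raise $\ell_5$ or $\ell_7$.

For $(2,3)$, failure requires a $5$-component in $S$. By the choice of $k$ and $l$, this component is $A_4$, and we use $A_4+A_2+A_1\to E_8$ instead.

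For $(4,3)$, failure requires $S=A_6+A_3+A_2+Z$ with $\operatorname{rk}Z=7$ and $\ell_2(Z)=1$. The choices $Z=A_3+2A_2$ and $Z=3A_2+A_1$ are inadmissible. Every other $Z$ lies in $E_8$ or is $A_5+A_2\subset A_8$, and both options lead to Table 1.

(c) *Neither (a) nor (b) applies, but some $3$-component is a path.* That path has even length and is not free. By rank it is $A_5$, and $k\in\{4,8\}$. Join $X$ to it; the result is of odd type.

This can fail only if $S=A_5+A_4+A_3+Z$. Then $w_2(Z)=6$ and $Z$ has no component $A_1$, $A_2$ or $A_5$, so $Z=A_6$ or $Z\subset E_6$. Hence $S\subset E_8+A_6+A_5$ or $S\subset E_6+D_9+A_4$.

(d) *All $3$-components, if any, are $E_6$.* By Step 1, no odd prime is tight. Use one of
$$E_6+A_1\to E_8,\quad A_4+A_3\to E_8,\quad A_9+A_3\to A_{13},\quad A_7\to E_8,\quad A_{13}+A_4\to A_{18},$$
with $X=A_1,A_3,A_3,A_7,A_{13}$ respectively. If none of these is available, use $X\to A_k$.

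*Step 4. No $D_{2j}$ is free.*

Suppose that one is. If no odd prime is tight, use $D_{2j}\to D_{2j+1}$. If an odd prime $p$ is tight, join $D_{2j}$ to a path of odd length divisible by $p$.

Such a path exists. By Step 3 there is at most one path of even length, so otherwise $p=3$ and all $3$-components but at most one are $E_6$. For $\mu=18$ there is no path of even length, and $2E_6$ contradicts Step 1. For $\mu\le17$ we would have $\mu\ge\operatorname{rk}(2E_6+A_5+D_4)=21$.

*Step 5. The remaining sets.*

Write $S=Y+R$, where $Y$ is the sum of the $2$-components. Every free component is now $E_7$ or $D_m$ with $m\ge5$ odd, and at most one $2$-component is not free. There are two further restrictions.

(i) If no odd prime is tight, there is no $D_6$, no $D_7$ and no free $E_7$. Use $D_6\to E_7$, $D_7\to E_8$, $E_7\to E_8$.

(ii) If $D_5$ is present and $5$ is not tight, there is no $A_2$, and $w_3\ge19$. Use $D_5+A_2\to E_8$ for the first claim. If $w_3\le18$, then $D_5\to E_6$ keeps $w_3\le20$.

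Suppose that $\mu\le17$, so that $\ell_2\ge3$. Then $\operatorname{rk}Y\ge11$, and $\operatorname{rk}Y\ge15$ if $Y$ has a path other than $A_1$. Hence $5$ is not tight. If $D_5$ is present, the absence of $A_2$ gives $\ell_3\le1$, contradicting (ii). Otherwise $\operatorname{rk}Y\ge13$ and $3$ is not tight either. Then (i) forces $\operatorname{rk}Y\ge19$, which is impossible.

So $\mu=18$, and $Y$ is $D_{4j+2}$, $2E_7$ or $D_m+X$. In the last case $m\ge5$ is odd, and $X$ is $A_{4j+1}$, $E_7$ or another such $D_{m'}$. Table 4 lists all admissible $Y+R$ allowed by (i), (ii) and Step 1. A star marks an entry of Table 2. A number names a set from Table 1 containing $Y+R$:

① E₈+D₇+2A₂, ② D₇+A₁₀+A₂, ③ E₆+D₉+A₄, ④ D₁₁+A₆+A₂, ⑤ E₆+D₁₃, ⑥ D₁₅+2A₂, ⑦ E₈+E₆+D₅, ⑧ D₉+A₆+2A₂, ⑨ E₇+A₈+A₄, ⑩ D₇+2A₄+2A₂.

**Table 4.** The sets left in Step 5.

| $Y$ | $R$ |
|---|---|
| D₆ | E₈+2A₂ ①, A₈+2A₂ ⑥, E₆+A₄+A₂ ③, A₆+3A₂ ⑧, 3A₄ ★ |
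| D₅+A₁ | A₈+A₄ ⑨, E₆+A₆ ⑦ |
| D₇+A₁ | A₈+A₂ ②, A₆+2A₂ ①, E₆+2A₂ ①, A₄+3A₂ ①, 2A₄+A₂ ⑩ |
| D₁₀ | E₈ ★, A₈ ★, 2A₄ ★, A₆+A₂ ④, E₆+A₂ ⑤, A₄+2A₂ ⑥ |
| D₉+A₁ | E₈ ★, A₈ ★, 2A₄ ③, A₆+A₂ ④, E₆+A₂ ③, A₄+2A₂ ③ |
| D₅+A₅ | E₈ ⑦, A₈ ★, 2A₄ ★ |
| 2D₅ | A₈ ★, 2A₄ ★ |
| D₁₁+A₁ | A₆ ④, E₆ ⑤, A₄+A₂ ④ |
| D₇+A₅ | E₆ ⑤, A₄+A₂ ② |
| D₇+D₅, E₇+D₅ | E₆ ⑦ |
| D₁₄ | A₄ ★, 2A₂ ⑥ |
| D₁₃+A₁ | A₄ ⑤, 2A₂ ⑤ |
| D₉+A₅ | A₄ ③, 2A₂ ⑥ |
| D₅+A₉ | A₄ ★ |
| 2D₇, E₇+D₇ | 2A₂ ① |
| 2E₇ | 2A₂ ★ |
| D₁₅+A₁ | A₂ ⑥ |
| D₁₁+A₅ | A₂ ④ |
| E₇+D₉ | A₂ ★ |
| D₁₃+A₅ | 0 ⑤ |
| D₁₈, D₁₇+A₁, E₇+D₁₁, D₉+A₉, 2D₉ | 0 ★ |

Thus $S$ is in Table 2. ∎

**4.2.3. Proposition.** *For $\mu=19$, the numbers $(r,c)$ are as in Table 1.*

*Proof.* Write $S=Y+R$ as before. The lattice $T$ is positive definite of rank $2$ and determinant $4d$. We evaluate (3.1).

*The lattices.* By Lemma 3.2.1, the Gram matrix of $T$ is $t$ times a primitive odd form of determinant $\Delta=4d/t^2$, where
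$$t=\gcd(4,\det Y)\prod_{p\text{ odd},\ \ell_p=2}p .$$
For an odd prime $p\mid\Delta$, take the component whose determinant $k$ is divisible by the highest power of $p$. Then $T_p=\langle k^2q\rangle\oplus\langle4d/(k^2q)\rangle$. Hence the values of the primitive form that are prime to $p$ have the same Legendre symbol as $4d/(tk^2q)$.

These symbols determine the genus by Gauss's theory [C, §3], because $4\nmid\Delta$. The one exception is $\Delta=4$, where there is only one form. Column $T$ lists the reduced forms $[a,b,c]$, $|2b|\le a\le c$, with the required symbols, one for each oriented class.

For example, $A_{18}+A_1$ has $\Delta=38$. The reduced forms are $[1,0,38]$, $[2,0,19]$, $[3,\pm1,13]$ and $[6,\pm2,7]$. We keep those representing non-residues modulo $19$.

*The frames.* Call a class $\psi\bmod G$ a *frame*. It is an orthogonal system of generators of $\operatorname{disc}T$ with the prescribed orders and squares, up to signs and transpositions of isomorphic components. The number $\nu$ of frames is the product of three factors.

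1. The generator $\pm\alpha$ corresponding to $h$ determines the splitting $\langle-4\rangle\oplus\langle-d\rangle$ at $2$. Solving $4\alpha=0$, $\alpha^2=-1/4$ gives two choices if $Y$ is $A_3$, $A_7$, $A_{15}$, $D_7$, $D_{11}$ or $D_{15}$, and one otherwise.
2. For odd $p$ with $\ell_p=2$, we choose a splitting of the $p$-part. The group $\mathbb Z/9\oplus\mathbb Z/3$ has three. Listing the lines of $\mathbb F_p^2$ gives four for $A_{13}+A_6$, two for each of $2A_6$, $A_{14}+A_5$, $A_{11}+A_2$, and one for the other pairs that occur.
3. A generator of given square in a cyclic summand is unique up to sign, except that $A_{11}$ and $A_{14}$ each allow two choices.

This gives column $\nu$.

The components of $\mathcal M_1(S)$ with a given oriented $T$ are the $SO(T)$-orbits of frames. The group $SO(T)$ equals $\{\pm1\}$ and acts trivially, except when $T=t[1,0,1]$. In that case the quarter-turn interchanges the two choices of $\pm\alpha$. This leaves one component, necessarily real, if $\nu=2$. For $D_7+2A_6$ it leaves two components, indexed by the splittings at $7$.

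*Conjugation.* A pair $t[a,\pm b,c]$ contributes $\nu$ conjugate pairs. Every other $T$ in the table has a reflection $\tau$, and conjugation acts on frames by $\tau$.

If $\nu=1$, the frame is fixed. If $\nu=3$, then $\tau$ acts with opposite signs on the summands of a splitting $\mathbb Z/9\oplus\mathbb Z/3$, so it fixes exactly one frame. The remaining cases, with $\nu$ even, are as follows.

* **$b\ne0$.** Then $\tau$ acts nontrivially on $T^*/2T^*=\mathcal T/2\mathcal T$. An automorphism fixing a frame acts trivially there, so no frame is fixed.
* **$t=14$ or $28$.** The $7$-part is $x^2+y^2$ over $\mathbb F_7$, and $\tau(x,y)=(x,-y)$. The required lines carry non-residues, so they form the orthogonal pairs of slopes $\{2,3\}$ and $\{-2,-3\}$. The reflection swaps these pairs, so no component is real.

In the last eight cases, $T=\langle m\rangle\oplus\langle n\rangle$. The discriminant form is $x^2/m+y^2/n$ on $\mathbb Z/m\oplus\mathbb Z/n$. The eigenvectors of $\tau$, for the eigenvalues $\pm1$, are the elements with $2x=0$ or $2y=0$.

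* **$A_{12}+A_3+2A_2$, $A_6+2A_4+A_3+A_2$, $2A_6+A_5+A_2$.** The respective eigenvectors $(0,39)$, $(15,0)$, $(6,0)$ have squares $-1/4$, $-1/4$, $6/7$. Each determines a fixed frame. Since $\nu=2$, both frames are fixed.
* **The other five sets.** No frame is fixed, because the generator of a non-repeated summand cannot be an eigenvector:
  * for $A_{14}+A_5$ and $A_{14}+A_3+A_2$, eigenvectors of order $15$ have squares $4j^2/15\ne14/15$;
  * for $A_{11}+A_6+A_2$, those of order $3$ have square $4/3\ne2/3$;
  * for $A_{15}+2A_2$ and $A_7+A_6+A_4+A_2$, those of order $4$ have square $3/4$, $5/4$ or a multiple of $1/2$, and never $-1/4$.

Adding up the contributions gives the column $(r,c)$. ∎

**4.2.4. Proposition.** *Let $S$ be admissible with $\mu\le18$. Then $\mathcal M_1(S)$ consists of two conjugate components if $S$ is in (1.1), and is connected otherwise.*

*Proof.* Fix one triple in (3.1), and put $V=T\otimes\mathbb Q$. Let $H\subset\prod_pO(T_p)$ be the preimage of $G$. By (N2) and the Hasse–Minkowski theorem, every triple is obtained from the fixed one by an element of $O(V_{\mathbb A})$. Thus (3.1) equals $O^+(V)\backslash O(V_{\mathbb A})/H$. Since $H$ is open, (S1) and (S2) identify this set with the finite elementary abelian $2$-group
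$$E=\sigma(O(V_{\mathbb A}))\big/(\{\pm1\}\times\mathbb Q_{>0})\,\sigma(H).$$

The finite ideles modulo $\mathbb Q_{>0}$ form the group $\prod_p\mathbb Z_p^\times$, whose quadratic characters are given by Hilbert symbols. So a character $\lambda=\prod_p\lambda_p$ of $E$ is described by a squarefree integer $D$ and signs $\varepsilon_p$, almost all equal to $1$, with $\prod_p\varepsilon_p=1$:
$$\lambda_p(r_v)=\varepsilon_p\,(D,-2v^2)_p .$$
The only further requirement is that $\lambda(H)=1$. Conjugation is translation by the class of a rational isometry with $\theta<0$. By Hilbert reciprocity, $\lambda$ takes the value $\operatorname{sign}D$ on this class.

It therefore suffices to show that a nontrivial $\lambda$ exists only for the sets (1.1), and that for each of them there is exactly one, with $D<0$.

By Lemma 3.2.1, a flip lifts to one reflection at each prime where it acts nontrivially. Hence, for each cyclic summand,
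$$\prod_{p\mid k}\varepsilon_p\,(D,-2q)_p=1,\qquad\text{omitting }p=2\text{ if }k\equiv2\bmod4. \tag{4.1}$$
For the summand of $h$, this reads
$$\varepsilon_2=(D,2)_2. \tag{4.2}$$
If two isomorphic components have determinant a power of an odd prime $p$, their transposition lifts to $r_{v-v'}$, and $(v-v')^2=2v^2$. Together with (4.1), this gives $(D,2)_p=1$.

Call $p$ *ramified* if $\varepsilon_p=-1$ or if $(D,\cdot)_p$ is nontrivial on units.

*Step 1. Ramified primes are tight.*

A reflection $r_v$ with $v\in T_p$ and $v^2/2$ a unit acts trivially on $\mathcal T$, so it lies in $H$. If $p$ is not tight, then $\operatorname{rk}U_p\ge2$, and $v^2/2$ takes every unit value on $U_p$. Hence $p$ is unramified. In particular, $D\mid210$.

For odd $p\nmid D$, a single such reflection already gives $\varepsilon_p=1$. So, for these primes, $\varepsilon_p=-1$ requires $w_p=21$.

*Step 2. If $2$ is ramified, then $S$ is of even type.*

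Otherwise $T_2=\mathbb Z_2u\oplus\mathbb Z_2f\oplus T'$, where $s=-u^2/2$ is a unit and $T'\ne0$ is a sum of blocks.

Unless $T'$ is the block of $A_{15}$, it contains a vector $w$ with $w^2\in4\mathbb Z_2\setminus16\mathbb Z_2$. For $v=u,\ u+f,\ u+w,\ u+f+w$, the units $-v^2/2$ then fill at least three classes modulo $8$. In the remaining case $S=A_{15}+A_2+A_1$, and $\det T$ gives $s\equiv3$, so $u$ and $u+f$ yield the classes $3$ and $5$. Here no odd prime is tight, so $\varepsilon_2=1$.

In both cases $\varepsilon_2(D,\cdot)_2$ equals $1$ on three of the four unit classes. Hence $2$ is unramified.

*Step 3. $D$ is prime to $15$.*

For $p=3$ or $5$, the condition $p\mid D$ is equivalent to $(D,2)_p=-1$.

Suppose that $5\mid D$. A transposition excludes the summand $2A_4$, and comparing the two flips excludes $A_9+A_4$. Thus $S$ is $2A_9$ or $A_{14}+A_4$. Then $3\nmid D$ by Step 1, and (4.2) gives $\varepsilon_2=-1$. This contradicts Step 2 for the first set and Step 1 for the second.

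Suppose that $3\mid D$. Again $\varepsilon_2=-1$, so $S$ is of even type and $w_2=20$. The $3$-components are among $A_2$, $E_6$, $A_8$, $A_{11}$, $A_{14}$. Transpositions and the rank bound exclude repetitions, and comparing flips excludes $E_6+A_2$. Three such components do not fit, so $\mu=18$ and $\ell_2=\ell_3=2$. The candidates are
$$D_8+A_8+A_2,\quad D_4+A_8+A_4+A_2,\quad D_5+A_8+A_3+A_2,\quad D_5+A_{11}+A_2,\quad E_6+D_4+A_8 .$$
The first four violate $(C_2)$. For the last, $T_3=\langle12\rangle\oplus\langle72\rangle\oplus\langle-1/2\rangle$. The reflections in the last two summands give $(D,-1)_3=1$, contrary to $3\mid D$.

*Step 4. All $\varepsilon_p$ equal $1$.*

Now $D\mid14$, so $\varepsilon_2=1$ by (4.2). If some sign is negative, then two of $\varepsilon_3,\varepsilon_5,\varepsilon_7$ are negative. By Step 1, $S$ is $3A_4+3A_2$ or $2A_6+3A_2$. The first set violates $(C_3)$. For the second, $2$ is unramified, so $D\in\{1,-7\}$, and the flip of $A_6$ gives $\varepsilon_7=1$. This is a contradiction.

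*Step 5. The remaining values of $D$.*

By (4.1), a component whose determinant $k$ is prime to $2D$ has Jacobi symbol $(D/k)=1$. Likewise, a component $A_5$ requires $(D/3)=1$.

**$D=\pm7$.** Here $S=2A_6+Z$ with $Z$ in (2.1) or (2.2). The flip of $A_6$ gives $(D,7)_7=1$, so $D=-7$. Since $-7$ is a non-residue modulo $3$ and modulo $5$, the set $Z$ has no component $A_2$, $A_4$, $A_5$ or $E_6$. This leaves $Z=A_6$, $D_6$, $D_5+A_1$ or $2A_3$, which gives the first four sets in (1.1).

**$D$ even.** Then $2$ is ramified and $(D,5)_2=-1$. For $w\in T_2$ orthogonal to $f$, the reflection $r_{f+2w}$ preserves $T_2$ and acts on $\mathcal T$ as $r_f$ does. Hence $(D,1-w^2)_2=1$, so $w^2\not\equiv4\bmod8$.

By Lemma 3.2.1 and Step 2, every $2$-component is therefore $A_7$ or $A_{15}$. Tightness and $(C_2)$ leave only $S=2A_7+2A_2$. Then $7\nmid D$, and $(D/3)=1$ gives $D=-2$.

**$D=-1$.** Again $S$ is of even type and $w_2=20$. A component of odd determinant has $k\equiv1\bmod4$, so it is $A_{4j}$ or $E_8$. For $D_m$ with $m$ odd, (4.1) gives $m\equiv3\bmod4$. There is no $D_{4j}$, since a symmetry of this component lifts to $r_v$ with $v^2=4$, and $(-1,-8)_2=-1$.

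So every component is $A_{4j}$, $A_{4j-1}$, $D_{4j-1}$ or $E_8$. Each contributes a multiple of $4$ to $w_2$, and this multiple is odd exactly when the component is marked. Since $w_2=20$, the number of marked components is odd. This contradicts $(C_2)$.

*Step 6. The two characters exist.*

Take all $\varepsilon_p=1$. Take $D=-7$ for the first four sets in (1.1), and $D=-2$ for the fifth. By (S1), the primes not dividing $\det T$ contribute nothing to $\lambda(H)$. Also, $-7$ is a square in $\mathbb Q_2$, and $-2$ is a square in $\mathbb Q_3$. So only one prime needs attention in each case.

Let $D=-7$. Then $T_7$ is the sum of two or three copies of $\langle42\rangle$ and of $U_7$, which is $\langle-1\rangle$ or $0$. The character $\lambda_7$ equals $1$ on the lifts of flips and transpositions, and on the reflection of $U_7$.

Modulo these reflections, the $7$-adic part $g$ of an element of $H$ acts trivially on $\operatorname{disc}T_7$ and on the nondegenerate quotient of $T_7/7T_7$. Then $g$ is unipotent modulo $7$. By (S3), $\theta(g)\equiv1\bmod7$, so $\lambda_7(g)=1$.

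Let $D=-2$. Then $T_2$ has Gram matrix $B=\operatorname{diag}(-4,56,56)$, and $\lambda_2$ equals $1$ on the lifts of the flips and of the transposition.

An isometry acting trivially on the discriminant is $g=1+MB$, with $M=(m_{ij})$ integral and $M+M^t+M^tBM=0$. The diagonal of this equation shows that all $m_{ii}$ are even, and then that $4\mid m_{11}$. So the diagonal entries of $\frac{1+g}2=1+\frac12MB$ are $1$ modulo $8$. Any product of two off-diagonal entries from different columns is divisible by $8$. By (S3), $\theta(g)\equiv1\bmod8$, so $\lambda_2(g)=1$.

Thus $|E|=2$ for the sets (1.1), and $E$ is trivial for all other sets. In the five exceptional cases $D<0$, so conjugation interchanges the two components. ∎
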